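\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\BQ}{\mathbb{Q}}\newcommand{\BC}{\mathbb{C}}\newcommand{\BA}{\mathbb{A}}
\newcommand{\BB}{\mathbb{B}}\newcommand{\RP}{\mathrm{P}}\newcommand{\RB}{\mathrm{B}}
\newcommand{\CL}{\mathcal{L}}\newcommand{\CA}{\mathcal{A}}\newcommand{\CW}{\mathcal{W}}
\newcommand{\CO}{\mathcal{O}}\newcommand{\CP}{\mathcal{P}}
\newcommand{\fp}{\mathfrak{p}}\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}\newcommand{\fo}{\mathfrak{o}}
\newcommand{\bt}{\mathbf{t}}\newcommand{\bG}{\mathbf{G}}
\newcommand{\Fil}{\mathrm{Fil}}\newcommand{\dR}{\mathrm{dR}}
\newcommand{\cris}{\mathrm{cris}}\newcommand{\st}{\mathrm{st}}
\newcommand{\cl}{\mathrm{cl}}\newcommand{\Iw}{\mathrm{Iw}}
\newcommand{\sch}{\mathrm{sch}}\newcommand{\col}{\mathrm{col}}
\newcommand{\PGL}{\mathrm{PGL}}
\DeclareMathOperator{\ord}{ord}\DeclareMathOperator{\tr}{tr}
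\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\End}{End}
\newcommand{\mat}[4]{\left[\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right]}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{$L$-invariants of Hilbert modular forms\\ via a one-variable family}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Xie's theorem that the Fontaine--Mazur and Teitelbaum type $L$-invariants of a Hilbert eigenform agree, as conjectured by Chida, Mok and Park. The proof uses no Shimura curves, no $(\varphi,\Gamma)$-modules and no smoothness of eigenvarieties. It allows any number of primes above $p$, and shows that each invariant is defined as soon as the other is.
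\end{abstract}

\section*{Introduction}

An elliptic curve over $\BQ$ with split multiplicative reduction at $p$ has a Tate period $Q$, and the ratio $\log_p Q/\ord_p Q$ governs the exceptional zero of its $p$-adic $L$-function. This was predicted in \cite{MTT} and proved by Greenberg and Stevens \cite{GS}, who expressed the ratio through the derivative of $U_p$ in a Hida family. In higher weight there is no Tate period. We are concerned with two substitutes for the ratio:

(1) the invariant $\CL_{FM}$ of Fontaine and Mazur \cite{Ma}, which records the position of a Hodge filtration;

(2) the invariant $\CL_T$ of Teitelbaum \cite{Teit}, which compares two ways of integrating a harmonic cocycle.

\noindent Over $\BQ$ they agree \cite{IS,CI}. Bertolini, Darmon and Iovita \cite{BDI} related $\CL_T$ directly to the derivative of $U_p$.

Now let $F$ be totally real and $\fp$ a prime of $F$ above $p$. Let $f$ be a Hilbert newform of even weight $((k_\sigma)_\sigma,w)$ which transfers to a totally definite quaternion algebra split at $\fp$. Chida, Mok and Park \cite{CMP} define $\CL_T(f)$ when the central character is a power of the norm and $f$ is new at $\fp$ with the exceptional $U_\fp$-eigenvalue. Neither invariant changes under twisting by the norm, so we take $w=2$. Their condition then reads:
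\begin{quote}
(CMP)\quad $f$ has trivial central character, and its component at $\fp$ is the Steinberg representation.
\end{quote}
Each invariant has one component for each embedding $\tau$ of $F_\fp$ into the coefficient field.

\begin{conj}[\cite{CMP}]
If $f$ satisfies {\rm (CMP)}, then $\CL_{FM}(f)=\CL_T(f)$.
\end{conj}

Xie \cite[Theorem 0.2]{Xie} (see also \cite{Xie2}) obtained this equality when $\fp$ is the only prime above $p$. His method is to compute filtered isocrystals on $p$-adically uniformized Shimura curves.

Each side of the conjecture presupposes something. The definition of $\CL_{FM,\tau}$ needs the Hodge line at $\tau$ to differ from the kernel of monodromy. The definition of $\CL_{T,\tau}$ needs the harmonic cocycle of $f$ to extend to an invariant $\tau$-analytic distribution. In \cite{CMP,Xie} this distribution is taken from the method of Amice--V\'elu and Vishik; Gehrmann and Pati \cite{GP} observe that for general weights this step seems to assume a non-criticality condition. So as to depend on neither point, we give an invariant the value $\infty$ if its presupposition fails.

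\begin{thm}[= Theorem \ref{thm:main-text}]\label{thm:main}
Let $F$ be any totally real field, $\fp$ any prime above $p$, and let $f$ as above satisfy {\rm (CMP)}. For every $\tau$, the invariant $\CL_{T,\tau}(f)$ is finite if and only if $\CL_{FM,\tau}(f)$ is finite, and
$$\CL_{FM,\tau}(f)=\CL_{T,\tau}(f).$$
\end{thm}

This contains Xie's theorem: from the distributions that define $\CL_T(f)$ in his statement, we deduce both that $\CL_{FM}(f)$ is defined and that the two are equal. We do not give an independent proof that those distributions exist in every weight; see Remark \ref{rem:finite}.

Here is the argument. Let $\CL_{FM,\tau}(f)=b/a$. Replace $k_\tau$ by $k_\tau+2s$ and keep the other weights fixed. This gives a local Hecke algebra $A$ through $f$, finite over the germs of analytic functions of $s$. It contains an operator $U$ whose value at $f$ is $1$. A cup product in local Galois cohomology gives an exact relation
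\begin{equation}\label{eq:intro}
\tilde a\,(U-1)+\tilde b\,s=0\quad\text{in }A,\qquad \tilde a,\ \tilde b\ \text{ lifts of }\ a,\ b .
\end{equation}
Next deform the distribution $\mu$ of $f$ to a family $\tilde\mu$, which need not be an eigenvector, and write $(U-1)\tilde\mu=s\nu$. A telescoping sum on the tree shows that the Coleman class of $\mu$ is minus the Schneider class of $\nu$. Applying \eqref{eq:intro} to $\tilde\mu$ and cancelling $s$ ends the proof.

The plan of comparing both invariants with the variation of $U$ comes from \cite{GS,BDI,Cz}. The closest earlier result is \cite[Theorem 4.6]{GP}, which follows this plan and assumes that both the form and its Galois representation are non-critical. (See \cite{Sp,GR} for parallel weight $2$, and \cite{BGW} for $\mathrm{GL}_n$.) That proof passes through locally analytic principal series and their Kohlhaase--Schraen resolution, and it quotes the Galois-side derivative formula, for which see \cite{Cz,Zh,Ding}. The idea of moving one weight, so that the family stays de Rham at the other embeddings, is Ding's \cite{Ding}.

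Two things make our proof simpler. First, the usual derivative formula gives \eqref{eq:intro} only modulo the square of the maximal ideal. The exact relation takes half a page, and with it we need neither an \'etale weight map, nor multiplicity one for $p$-adic forms, nor a control theorem at $f$. Second, all the periods we need in the family come from one elementary lemma on Banach spaces, which replaces the theory of triangulations. The deep results we quote are the Jacquet--Langlands correspondence and Theorem \ref{thm:galois}; neither says anything about the position of the Hodge line.

Section \ref{sec:FM} treats $\CL_{FM}$ and the cup product, and Section \ref{sec:T} recalls $\CL_T$. The family is built in Section \ref{sec:family}, and \eqref{eq:intro} is proved in Section \ref{sec:periods}. Section \ref{sec:compare} contains the computation on the tree and the proof of the theorem.

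\section*{Notations}

Put $K=F_\fp$, with ring of integers $\fo$, uniformizer $\pi$, residue cardinality $q$ and maximal absolutely unramified subfield $K_0$. We normalize $\ord\pi=1$ and $\log\pi=0$; other branches are treated in Remark \ref{rem:branch}. Let $K'$ be the unramified quadratic extension of $K$.

Let $E$ be a sufficiently large finite extension of $\BQ_p$, and fix $\overline E\cong\BC$. Weights are indexed by the embeddings $\sigma:F\to E$, which include the embeddings of $K$. \emph{One embedding $\tau:K\to E$ is fixed throughout.} We extend it to $K'$ and put
$$\ell=\tau\circ\log,\qquad n=k_\tau-2 .$$
By class field theory, with uniformizers corresponding to geometric Frobenius elements, $\ell$ and $\ord$ are also continuous homomorphisms $G_K\to E$. The cyclotomic character is $\chi$.

As $E$ is discretely valued, the Hahn--Banach theorem holds for $E$-Banach spaces, and their closed subspaces have closed complements.

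\section{Fontaine--Mazur $L$-invariants}\label{sec:FM}

\subsection{Period rings}

Let $\bt$ be Fontaine's $2\pi i$. Identify $\BQ_p(1)$ with $\BQ_p\bt$, and put $\Fil^i=\bt^i\RB_\dR^+$, $\RB_e=\RB_\cris^{\varphi=1}$ and $\varphi_q=\varphi^{[K_0:\BQ_p]}$. Unmarked tensor products are over $\BQ_p$. We use the following standard facts \cite{Tate,Fon,CF}.

\begin{enumerate}
\item[(P1)] For $r\ge0$ there is an exact sequence of Banach representations of $G_K$
$$0\to\BQ_p\to\RB_e\cap\Fil^{-r}\to\Fil^{-r}/\Fil^0\to0 .$$
Hence $\bt\RB_e=\RB_\cris^{\varphi=p}$ maps onto $\RB_\dR/\Fil^1$ with kernel $\BQ_p\bt$.
\item[(P2)] For $Q\in K^\times$ the element $u_Q=\log[Q^\flat]$ of $\RB_\st$ satisfies $\varphi u_Q=pu_Q$, $Nu_Q=\ord Q$ and $u_Q\equiv\log Q \bmod \Fil^1$. The cocycle $g\mapsto(g-1)u_Q\in\BQ_p\bt$ represents the Kummer class of $Q$. (This fixes our normalization of $N$ and of $\RB_\st\to\RB_\dR$.)
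\item[(P3)] The cup product of a continuous homomorphism $\psi:G_K\to\BQ_p$ with the Kummer class of $Q$ is $\psi(Q)\in\BQ_p=H^2(G_K,\BQ_p(1))$, up to a universal sign.
\item[(P4)] For $i=0,1$ the space $H^i(G_K,\BC_p(j))$ is finite-dimensional, and it is zero if $j\neq0$. Finite-dimensional representations of $G_K$ have finite-dimensional cohomology.
\item[(P5)] For an integer $m$ and a unit $\alpha\in\overline E$, the character $Q\mapsto\tau(Q\pi^{-\ord Q})^m\alpha^{\ord Q}$ of $G_K$ is crystalline, with $\varphi_q=\tau(\pi)^{-m}\alpha$. Its filtration jumps in degree $-m$ at $\tau$, and in degree $0$ at the other embeddings. (It is an unramified twist of a power of the Lubin--Tate character.)
\end{enumerate}

\subsection{The invariant of a Hilbert modular form}

Let $\Pi$ be a cuspidal automorphic representation of $\PGL_2(\BA_F)$ of weight $(k_\sigma)$, with all $k_\sigma\geq2$ even. Let $T_\fl$ be the usual double coset operators at the unramified primes $\fl\nmid p$. Let $\Iw\subset\PGL_2(K)$ be the upper triangular Iwahori subgroup. Put $g_\beta=\mat{\pi}{\beta}{0}{1}$, where $\beta$ runs through representatives of $\fo/\pi$, and let $U^\cl=\sum_\beta g_\beta$ act on $\Pi_\fp^{\Iw}$.

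\begin{thm}[\cite{Car,Tay,Sa,Sk}]\label{thm:galois}
There is an irreducible continuous representation $\rho_\Pi:G_F\to\mathrm{GL}_2(\overline E)$ with determinant $\chi^{-1}$, unramified at each such $\fl$, whose trace at a geometric Frobenius element at $\fl$ is the eigenvalue of $T_\fl$.

If $\Pi_\fp^\Iw\ne0$, then $\rho_\Pi|_{G_K}$ is semistable, its filtration at $\sigma$ jumps in degrees $1-k_\sigma/2$ and $k_\sigma/2$, and every eigenvalue of $U^\cl$ is an eigenvalue of $\varphi_q$ on $D_\cris$. If $\Pi_\fp$ is Steinberg, then $N\neq0$ and $\varphi_q$ has eigenvalues $1$ and $q$ on $D_\st$.
\end{thm}

Let $\rho_f$ be the representation attached to $f$, realized over $E$, and let $V_f$ be its restriction to $G_K$. By Galois descent for $K_0/\BQ_p$, the $K_0\otimes E$-module $D_\st(V_f)$ has a basis $x,y$, unique up to a common factor in $E^\times$, with
$$\varphi x=px,\qquad \varphi y=y,\qquad Nx=y,\qquad Ny=0 .$$
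Decompose $D_\dR(V_f)=\bigoplus_\sigma D_\sigma$ according to the embeddings of $K$, and write the Hodge line at $\tau$ as
$$\Fil^{k_\tau/2}D_\tau=E\,(a x_\tau-b y_\tau),\qquad (a,b)\in E^2\smallsetminus\{0\}.$$
The \emph{Fontaine--Mazur $L$-invariant} is $\CL_{FM,\tau}(f)=b/a\in E\cup\{\infty\}$. The letters $a,b$ keep this meaning below.

\subsection{Infinitesimal deformations}

The next proposition is a form of the Colmez--Greenberg--Stevens formula that allows $a=0$. Its last step is the argument of \cite{GS}.

\begin{prop}\label{prop:local}
Let $(R,\fm)$ be an Artinian local $E$-algebra with residue field $E$, and let $V$ be a deformation of $V_f$ to $R$ with determinant $\chi^{-1}$. Let $s,u\in\fm$ be killed by $\fm$, and put $\psi=s\ell+u\ord$ and $\eta=1+\psi$. Assume that
\begin{enumerate}
\item[\rm(i)] $y$ lifts to an element $\tilde y$ of $(\RB_e\otimes V(\eta^{-1}))^{G_K}$;
\item[\rm(ii)] $ax_\tau-by_\tau$ lifts to an element $h_\tau$ of $D_\dR(V(\eta))_\tau$;
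\item[\rm(iii)] for $\sigma\neq\tau$, $x_\sigma$ lifts to an element $h_\sigma$ of $D_\dR(V(\eta))_\sigma$.
\end{enumerate}
Then $au+bs=0$.
\end{prop}

\begin{proof}
The determinant gives an equivariant alternating pairing $\langle\ ,\ \rangle:V\times V\to R\,\bt^{-1}$, which we extend $\RB_\dR$-bilinearly. The element $\langle y,x\rangle\in K_0\otimes E$ is nonzero and fixed by $\varphi$, so we may scale the pairing to make it $1$.

Each $\langle\tilde y,h_\sigma\rangle$ is $G_K$-invariant, hence lies in the $\sigma$-factor $R$ of $K\otimes R$. For $\sigma\ne\tau$ it is $1$ modulo $\fm$. Multiply these $h_\sigma$ by elements of $R$ so that all the $\langle\tilde y,h_\sigma\rangle$ equal $a':=\langle\tilde y,h_\tau\rangle$, which lifts $a$. Then $h=\sum_\sigma h_\sigma$ satisfies
$$\langle\tilde y,h\rangle=a'\in R,\qquad h\equiv ax-by_\tau \bmod\fm .$$
Consider the set
$$\Omega=\{\omega\in\bt\RB_e\otimes V:\ \omega-h\in(\Fil^1\otimes R)\,\tilde y\}.$$
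We claim that $\Omega$ is a torsor under $R\,\bt\tilde y$. By (P2), $x-u_\pi y$ lies in $\bt\RB_e\otimes V_f$. Lift it to $\omega_1\in\bt\RB_e\otimes V$. Then $\langle\tilde y,\omega_1\rangle\in\RB_e\otimes R$ is $1$ modulo $\fm$, hence a unit, and after dividing $\omega_1$ by it we have $\langle\tilde y,\omega_1\rangle=1$. So $\tilde y,\omega_1$ is a basis of $\RB_\dR\otimes V$, and $h=a'\omega_1+\zeta\tilde y$ with $\zeta\in\RB_\dR\otimes R$. Pairing with $\omega_1$ shows that $\Omega$ consists of the elements $a'\omega_1+\zeta'\tilde y$ with $\zeta'\in\bt\RB_e\otimes R$ and $\zeta'\equiv\zeta\bmod\Fil^1$. The claim now follows from (P1).

The twisted action $g*\omega=\eta(g)\,g\omega$ fixes $h$ and multiplies $\tilde y$ by $\eta^2=1+2\psi$. Thus it preserves $\Omega$. Pick $\omega\in\Omega$ and write $g*\omega-\omega=\theta(g)\tilde y$. Then $\theta:G_K\to R\,\bt$ is continuous, and
\begin{equation}\label{eq:cocycle}
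\theta(gg')-\theta(g)-g\theta(g')=2\psi(g)\cdot g\bar\theta(g'),
\end{equation}
where $\bar\theta$ is the reduction of $\theta$; here we used $\fm\psi=0$.

To identify $\bar\theta$, extend (P2) and (P3) $E$-linearly. Choose $Q\in K^\times\otimes_{\mathbb Z}E$ with $\ord Q=a$ such that $\log Q\in K\otimes E$ has component $b$ at $\tau$ and $0$ elsewhere. By (P2), $ax-u_Qy$ belongs to the torsor $\Omega$ formed modulo $\fm$. So $-\bar\theta$ represents the Kummer class of $Q$. By \eqref{eq:cocycle}, its cup product with $\psi$ vanishes in $H^2(G_K,R(1))=R$. By (P3) this says $0=\psi(Q)=bs+au$.
\end{proof}

\section{Quaternionic automorphic forms and Teitelbaum type $L$-invariants}\label{sec:T}

\subsection{Classical forms}\label{ss:classical}

Let $B$ be the definite quaternion algebra to which $f$ transfers, and $\bG$ the algebraic group $B^\times/F^\times$. Put $\Gamma=\bG(F)\subset\bG(K)=\PGL_2(K)$. Let $\Sigma=\prod_{v\neq\fp}\Sigma_v$ be a level away from $\fp$ for the transfer of $f$, and put $\Xi=\bG(\BA_{F}^{\fp,\infty})/\Sigma$.

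For even $j$ let $\CP_j$ be the space of binary forms of degree $j$ over $E$, with the action $(gP)(v)=\det(g)^{j/2}P(g^{-1}v)$ of $\PGL_2(E)$. Put
$$W=\bigotimes_{\sigma:F\to E,\ \sigma\ne\tau}\CP_{k_\sigma-2}^\vee,\qquad \CW=\mathrm{Maps}(\Xi,W).$$
The group $\prod_{v\mid p}\bG(F_v)$ acts on $W$, through $\sigma$ on the factor indexed by $\sigma$. On all other spaces $\CP_j$ below, $\PGL_2(K)$ acts through $\tau$. The space $\CW$ has commuting actions of $\Gamma$ and of the $T_\fl$, where $\fl\nmid p$ runs over the primes at which $B$ is split and $\Sigma_\fl$ is hyperspecial.

For an oriented edge $e$ of the Bruhat--Tits tree, let $Z_e\subset\RP^1(K)$ be the disc of ends towards which $e$ points. Write $e'\succ e$ for the $q$ edges that continue $e$ without backtracking; their discs partition $Z_e$. Let $e_0$ be the edge with disc $\fo$. Its stabilizer is $\Iw$, and the edges continuing it are the $g_\beta e_0$.

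For $m\ge0$ let $S^\cl_m$ be the space of $\Gamma$-equivariant maps $c$ from oriented edges to $\Hom(\CP_{n+2m},\CW)$. This is the space of automorphic forms on $\bG$ of level $\Iw\times\Sigma$ whose weight is $(k_\sigma)$ with $k_\tau$ replaced by $k_\tau+2m$. On it $(U^\cl c)(e)=\sum_{e'\succ e}c(e')$. Over $\overline E$ it is the direct sum of the spaces $\Pi^{\Iw\times\Sigma}$, for the automorphic representations $\Pi$ of $\bG$ of that weight. By Jacquet--Langlands, those $\Pi$ that are not characters (all of them if $m>0$) transfer to cuspidal representations of $\PGL_2(\BA_F)$.

A form $c\in S_0^\cl$ is \emph{harmonic} if $U^\cl c=c$ and $c(\bar e)=-c(e)$. Let $S_0^\cl[f]$ be the generalized eigenspace for the eigenvalues $T_\fl(f)$ of $f$. By strong multiplicity one and (CMP), it is a true eigenspace and consists of harmonic forms. It contains the harmonic cocycle $c_f\neq0$ of $f$.

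\subsection{Distribution-valued forms}

For $s\in E$ near $0$ define a character of $K^\times$ by $\delta_s=\tau^{n/2}\exp(s\ell)$. Consider functions $\phi$ on cones in $K^2\smallsetminus\{0\}$ such that $\phi(\alpha v)=\delta_s(\alpha)^2\phi(v)$ for $\alpha\in K^\times$. The group $\PGL_2(K)$ acts on them by $(g\phi)(v)=\delta_s(\det g)\phi(g^{-1}v)$.

Let $\CA_s(e_0)$ consist of such functions on the cone over $\fo$ for which $\phi(t):=\phi(t,1)$ is a power series in $\tau(t)$ converging on the closed unit disc. We identify it with the Tate algebra $E\langle t\rangle$. An element $g$ with $g\fo\subset\fo$ has the form $\mat{*}{*}{\alpha}{1}$ with integral entries and $\alpha\in\pi\fo$. For such $g$ and $t\in\fo$,
\begin{equation}\label{eq:action}
(g^{-1}\phi)(t)=\delta_s\big((\alpha t+1)^2/\det g\big)\,\phi(gt).
\end{equation}
The series $\ell((\alpha t+1)^2/\det g)$ lie in a bounded subset of $E\langle t\rangle$. So, for $s$ in a disc independent of $g$, \eqref{eq:action} is a continuous operator on $E\langle t\rangle$, and an isometry if $g\in\Iw$. We may therefore define Banach spaces $\CA_s(ge_0)=g\CA_s(e_0)$, and we have restriction maps $\CA_s(e)\to\CA_s(e')$ for $e'\succ e$.

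Let $S_s$ be the space of families $\mu=(\mu_e)$ of linear maps $\mu_e:\CA_s(e)\to\CW$, continuous after evaluation at each point of $\Xi$, such that $\mu_{\gamma e}(\gamma\phi)=\gamma\mu_e(\phi)$ for $\gamma\in\Gamma$. It carries the commuting operators $T_\fl$ and
$$(U\mu)_e(\phi)=\sum_{e'\succ e}\mu_{e'}(\phi).$$
We regard $P\in\CP_n$ as a function on $K^2$ through $\tau$. Then $\CP_n\subset\CA_0(e)$, and restriction gives a Hecke equivariant map $\cl:S_0\to S_0^\cl$.

\subsection{Teitelbaum type $L$-invariants}

A \emph{boundary distribution} of a harmonic form $c$ is an element $\mu\in S_0$ with $U\mu=\mu$ and $\cl(\mu)=c$. The first condition says that the $\mu_e$ glue to a $\Gamma$-invariant distribution on the locally $\tau$-analytic functions on $\RP^1(K)$ with a pole of order at most $n$ at $\infty$. The second says that $\int_{Z_e}P\,d\mu=c(e)(P)$. This is the distribution called $\mu_c^\tau$ in \cite[\S8.2]{Xie}.

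Let $v$ be the standard vertex. Fix a point $z$ of the $p$-adic upper half plane above $v$, namely an integer of $K'$ whose residue is not in $\fo/\pi$. The Schneider and Coleman cocycles of $\Gamma$ with values in $\Hom(\CP_n,\CW)$ are
\begin{equation}\label{eq:kappa}
\kappa^\sch_c(\gamma)=\sum_{e:\,v\to\gamma v}c(e),\qquad
\kappa^\col_\mu(\gamma)(P)=\int_{\RP^1(K)}P(t)\,\ell\Big(\frac{t-\gamma z}{t-z}\Big)\,d\mu(t),
\end{equation}
where the sum runs along the geodesic. The second formula is the usual rewriting \cite{Teit} of the Coleman integral $\int_z^{\gamma z}P(\zeta)g_\mu(\zeta)\,d\zeta$, where $g_\mu(\zeta)=\int(\zeta-t)^{-1}d\mu(t)$. Indeed $\mu$ kills $\CP_n$, so $P(\zeta)g_\mu(\zeta)=\int P(t)(\zeta-t)^{-1}d\mu(t)$, and one integrates in $\zeta$.

By Shapiro's lemma, $H^1(\Gamma,\Hom(\CP_n,\CW))$ is the group $\bigoplus_iH^1(\Gamma_i,\CP_n^\vee\otimes_E W)$ of \cite{CMP}; the $\Gamma_i$ are the stabilizers of representatives of $\Gamma\backslash\Xi$. The class of $\kappa^\sch_{c_f}$ is nonzero \cite[Proposition 2.9]{CMP}. The \emph{Teitelbaum type $L$-invariant} $\CL_{T,\tau}(f)$ is the scalar $\CL$ such that
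\begin{equation}\label{eq:def}
[\kappa^\col_\mu]=\CL\,[\kappa^\sch_{c_f}],\qquad\mu\text{ a boundary distribution of }c_f .
\end{equation}
We do not assume that $\mu$ is unique. We shall see that if $c_f$ has a boundary distribution, then \eqref{eq:def} has a solution $(\mu,\CL)$, and all solutions have the same $\CL$. If $c_f$ has none, we put $\CL_{T,\tau}(f)=\infty$.

\begin{rem}\label{rem:branch}
Replacing $\ell$ by $\ord$ in \eqref{eq:kappa} turns $\kappa^\col_\mu$ into $\kappa^\sch_c$, as one checks one edge at a time. So passing to a branch with $\log\pi=\alpha\in K$ adds $\tau(\alpha)$ to $\CL_{T,\tau}$. It changes the image of $x$ in $D_\dR(V_f)$ to $x+\alpha y$, and so adds $\tau(\alpha)$ to $\CL_{FM,\tau}$ as well.
\end{rem}

\section{A one-variable family of automorphic forms}\label{sec:family}

This section is a small, local case of the construction of Coleman and Buzzard \cite{Bu}.

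We may replace $\Sigma$ by an open normal subgroup, because averaging makes the old $\CW$ a $\Gamma$-equivariant direct summand of the new one. So we assume that some $\Sigma_v$ is torsion free. As $B$ is definite, $\Gamma$ acts on the pairs $(e,\xi)$, $\xi\in\Xi$, with finitely many orbits and finite stabilizers. The stabilizers are now trivial.

\subsection{The local Hecke algebra}

For a Banach space $X$ let $X\{s\}$ be the space of series $\sum_{j\geq 0} x_js^j$ for which $\|\sum x_js^j\|_r:=\sup_j\|x_j\|r^j$ is finite for some $r>0$. The ring $\CO=E\{s\}$ is a discrete valuation ring.

Choose representatives $(g_ie_0,\xi_i)$ of the orbits. The coordinates $\mu_i(\phi)=\mu_{g_ie_0}(g_i\phi)(\xi_i)$ identify every $S_s$ with the same Banach space
$$S=\bigoplus_i\Hom_{\mathrm{cont}}(E\langle t\rangle,W).$$
In particular $\cl:S_0\to S_0^\cl$ is surjective. Fix a norm on $W$ invariant under $\Iw\times\prod_{v\mid p,\,v\ne\fp}\Sigma_v$. At the pair $(ge_0,\xi)$ we measure $\mathbf{w}\in W$ by $|(g,\xi_p)^{-1}\mathbf{w}|$. These norms are permuted by $\Gamma$, and we use them to norm $S$.

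\begin{lem}\label{lem:analytic}
The operators $U$ and $T_\fl$ belong to $\End(S)\{s\}$. The operator $U(0)$ is compact, and there is an $r>0$ with $\|T_\fl\|_r\le1$ for all $\fl$.
\end{lem}

\begin{proof}
Each coordinate of $U\mu$ or $T_\fl\mu$ is a finite sum of terms $\gamma\circ\mu_j\circ g^{-1}$, where $\gamma\in\Gamma$ and $g$, as in \eqref{eq:action}, do not depend on $s$. The variable $s$ enters only through the factor $\exp\big(s\,\ell((\alpha t+1)^2/\det g)\big)$, which has $\|\cdot\|_r\le1$ for some $r$ independent of $g$. For $T_\fl$ we have $g\in\Iw$, and $\gamma$ is an isometry since $T_\fl$ changes neither $e$ nor $\xi_p$. For $U$ we have $g\in g_\beta\Iw$ for some $\beta$, and $\phi\mapsto\phi(\beta+\pi t)$ is compact.
\end{proof}

Let $M_0\subset S_0$ be the common generalized kernel of $U-1$ and all $T_\fl-T_\fl(f)$. By Riesz theory \cite[\S7]{Se} it is a finite-dimensional direct summand, and the projector $\epsilon_0$ onto it is a limit of polynomials in the Hecke operators $U$ and $T_\fl$. Since $\cl$ is surjective,
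\begin{equation}\label{eq:onto}
\cl(M_0)=S_0^\cl[f].
\end{equation}

\begin{lem}\label{lem:projector}
The projector $\epsilon_0$ lifts to an idempotent $\epsilon\in\End(S)\{s\}$ commuting with the Hecke operators. The $\CO$-module $M=\epsilon S\{s\}$ is free of finite rank, and $M/sM=M_0$.
\end{lem}

\begin{proof}
In this proof use an equivalent norm on $S$ for which $\|\epsilon_0\|\le1$. Choose a polynomial $H$ in the Hecke operators with $\|H(0)-\epsilon_0\|<1$. For small $r$ we have $\|H-\epsilon_0\|_r<1$, so $\|H\|_r\le1$ and $\|H^2-H\|_r<1$. As for Hida's projector, the powers $H^{p^j}$ converge to an idempotent $\epsilon$, and $\|\epsilon-\epsilon_0\|_r<1$. Commuting idempotents at distance less than $1$ are equal, so $\epsilon(0)=\epsilon_0$. The element $\epsilon\epsilon_0+(1-\epsilon)(1-\epsilon_0)$ has constant term $1$. It is therefore invertible, and it carries $M_0\{s\}$ onto $M$.
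\end{proof}

Put $M_s=\epsilon(s)S_s$ for small $s$. Let $A\subset\End_\CO(M)$ be the $\CO$-algebra generated by the Hecke operators. It is finite and free over $\CO$, and nonzero by \eqref{eq:onto}. The elements $U-1$ and $T_\fl-T_\fl(f)$ are nilpotent on $M/sM$, hence in $A/sA$ by Cayley--Hamilton. So $A$ is local with residue field $E$. Its maximal ideal $\fm$ is generated by these elements and $s$.

\subsection{Classical points}

From now on $m$ is a positive integer divisible by $q-1$ and $p$-adically small. As $m$ tends to $0$ $p$-adically, it tends to $\infty$ as a real number. We have $\delta_m=\tau^{n/2+m}$ on $\fo^\times$, while $\delta_m(\pi)=\tau(\pi)^{n/2}$.

For $P\in\CP_{n+2m}$ let $\phi_P\in\CA_m(e_0)$ be given by $\phi_P(t)=P(\tau t,1)$. By \eqref{eq:action}, the map $P\mapsto\phi_P$ commutes with $\Iw$, and $g_\beta^{-1}\phi_P=\tau(\pi)^m\phi_{g_\beta^{-1}P}$ on $\fo$. So the rule $\cl_m(\mu)(ge_0)(gP)=\mu_{ge_0}(g\phi_P)$ defines a map $\cl_m:S_m\to S_m^\cl$ which commutes with the $T_\fl$ and satisfies
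\begin{equation}\label{eq:U}
\cl_m\circ U=\tau(\pi)^m\,U^\cl\circ\cl_m .
\end{equation}

\begin{lem}\label{lem:classical}
For small $m$, the map $\cl_m$ is injective on $M_m$, and the Hecke operators on $M_m$ are simultaneously diagonalizable over $\overline E$.
\end{lem}

\begin{proof}
The eigenvalues of $U$ on $M_m$ tend to $1$, so they are units. If $\|\phi\|\le1$, then $g_\beta^{-1}\phi=\tau(\pi)^{-n/2}\phi(\beta+\pi t)$ is within $|\pi|^{2m}$ of a polynomial of degree at most $n+2m$. Hence $U$ has norm at most $C|\pi|^{2m}$ on $\ker(\cl_m)$. Here $C$ bounds the $g_\beta$ on $W$ and is independent of $m$. This proves injectivity.

The $T_\fl$ are diagonalizable on $S_m^\cl$. Each nonzero space $\Pi_\fp^\Iw$ has dimension $1$, or has dimension $2$ with $\det U^\cl=q$. By \eqref{eq:U} the eigenvalues of $U^\cl$ on $\cl_m(M_m)$ have absolute value $|\pi|^{-m}>1$, so they are simple on $\Pi_\fp^\Iw$.
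\end{proof}

A \emph{classical point} $\lambda$ is a system of Hecke eigenvalues on some such $M_m$. It has a finite field of values $E_\lambda/E$ and a cuspidal representation $\Pi_\lambda$. ``For almost all $\lambda$'' will mean ``for all $\lambda$ with $m$ sufficiently small''.

For a Banach space $X$ put $X_A=X\{s\}\otimes_\CO A$. We define $\|\cdot\|_r$ on it using coordinates in a fixed $\CO$-basis of $A$. An element $\Phi\in X_A$ has a reduction $\bar\Phi\in X_A/\fm X_A=X$, and a value $\Phi_\lambda\in X\otimes_EE_\lambda$ for almost all $\lambda$.

\begin{lem}\label{lem:germs}
\begin{enumerate}
\item[\rm(i)] If $\Phi_\lambda=0$ for almost all $\lambda$, then $\Phi=0$.
\item[\rm(ii)] If $X$ is a Banach algebra and $\bar\Phi=0$, then the series $(1+\Phi)^{-1}$, $\log(1+\Phi)$ and $\exp\Phi$ converge in $X_A$, compatibly with evaluation at almost all $\lambda$.
\end{enumerate}
\end{lem}

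\begin{proof}
(i) By Hahn--Banach we may take $X=E$. By Lemma \ref{lem:classical}, $\Phi$ acts as zero on $M_m$ for all small $m$. The entries of its matrix on $M$ are then convergent series whose zeros accumulate at $0$, so they vanish.

(ii) Some power $\fm^j$ lies in $sA$. So $\Phi^j\in sX_A$, and $\|\Phi^j\|_r\to0$ as $r\to0$. Thus any power series with positive radius of convergence converges at $\Phi$ for $\|\cdot\|_r$, once $r$ is small.
\end{proof}

\section{The family of Galois representations and its periods}\label{sec:periods}

\subsection{The family}

We write $C(\cdot\,,\cdot)$ for spaces of continuous functions. The next proof combines a compactness argument of Chenevier \cite{Ch} with formulas of Wiles \cite{Wi}.

\begin{lem}\label{lem:rho}
There is a representation $\rho:G_F\to\mathrm{GL}_2(A)$ with determinant $\chi^{-1}$ and matrix coefficients in $C(G_F,E)_A$, such that $\bar\rho\cong\rho_f$ and $\rho_\lambda\cong\rho_{\Pi_\lambda}$ for almost all $\lambda$.
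\end{lem}

\begin{proof}
The coordinates of an element of $A$ are fixed $\CO[1/s]$-linear combinations of the entries of its matrix on $M$. So by Lemma \ref{lem:analytic}, for small $r$, all the $T_\fl$ lie in one closed ball $A_0\subset A$ for $\|\cdot\|_r$. This ball is compact for coefficientwise convergence. Evaluation at the classical points with $|m|<r$ is a continuous map $A_0\to\prod_\lambda\overline E$. It is injective by Lemma \ref{lem:germs}, hence a closed embedding.

The continuous map $g\mapsto(\tr\rho_{\Pi_\lambda}(g))_\lambda$ sends geometric Frobenius elements at $\fl$ to $T_\fl$. By Chebotarev's theorem it comes from a continuous map $T:G_F\to A_0$. Thus $T\in C(G_F,E)_A$, and $\bar T=\tr\rho_f$ by Chebotarev again.

Let $\iota$ be a complex conjugation, and put
$$\rho_{11}(g)=\frac{T(g)+T(\iota g)}2,\qquad\rho_{22}(g)=\frac{T(g)-T(\iota g)}2,\qquad\Delta(g,g')=\rho_{11}(gg')-\rho_{11}(g)\rho_{11}(g').$$
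Write $\rho_f$ and the $\rho_{\Pi_\lambda}$ in bases in which $\iota$ is $\mat100{-1}$. Then $\rho_{11}$ and $\rho_{22}$ specialize to the diagonal entries, and $\Delta(g,g')$ specializes to the upper right entry of $g$ times the lower left entry of $g'$. As $\rho_f$ is irreducible, some $\Delta(g_0,g_0')$ is a unit. Set $\rho_{12}(g)=\Delta(g,g'_0)/\Delta(g_0,g'_0)$ and $\rho_{21}(g)=\Delta(g_0,g)$. The matrix $\rho=(\rho_{ij})$ has the required specializations. By Lemma \ref{lem:germs} it is multiplicative and has determinant $\chi^{-1}$.
\end{proof}

\subsection{Periods}

Periods have been interpolated in much greater generality by Kisin \cite{Ki}, Bella\"iche--Chenevier \cite{BC}, Shah \cite{Sh} and others. We need only the following statement. Its proof is the classical reduction of a perturbed linear equation to finitely many unknowns.

\begin{lem}\label{lem:periods}
Let $\varrho:G_K\to\mathrm{GL}_2(A)$ be a representation with coefficients in $C(G_K,E)_A$, and let $\BB$ be an $E$-Banach representation of $G_K$. Put $X=\BB\otimes_E\bar\varrho$. Assume that $H^0(G_K,X)$ and $H^1(G_K,X)$ are finite-dimensional, and that
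$$\dim_{E_\lambda}H^0(G_K,\BB\otimes_E\varrho_\lambda)\ \ge\ \dim_EH^0(G_K,X)\qquad\text{for almost all }\lambda .$$
Then, for each Artinian quotient $R$ of $A$, every invariant of $X$ lifts to an invariant of $\BB\otimes_E(\varrho\otimes_AR)$.
\end{lem}

\begin{proof}
Put $Y=C(G_K,X)$. The formula $(d\omega)(g)=(g\otimes\varrho(g))\omega-\omega$ defines an element $d$ of $\Hom_{\mathrm{cont}}(X,Y)_A$. Its reduction $\bar d$ has kernel $X_0=H^0(G_K,X)$. The image of $\bar d$ has finite codimension in the Banach space of cocycles, so it is closed by the open mapping theorem. Write $X=X_0\oplus X_1$ with $X_1$ closed, and choose a continuous linear map $j:Y\to X_1$ such that $j\bar d$ is the identity on $X_1$.

By Lemma \ref{lem:germs}(ii), $\Theta=jd|_{X_1}$ is invertible in $\End(X_1)_A$. For $\omega\in X_0$ put
$$\tilde\omega=\omega-\Theta^{-1}jd\,\omega\in X_A ;$$
this lifts $\omega$. For almost all $\lambda$ the operator $\Theta_\lambda$ is invertible, so $\ker(jd_\lambda)$ is spanned by the $\tilde\omega_\lambda$ and has dimension $\dim X_0$. It contains $\ker(d_\lambda)$, and by hypothesis the two kernels must be equal. So $d\tilde\omega$ vanishes at almost all $\lambda$, and $d\tilde\omega=0$ by Lemma \ref{lem:germs}(i). Now take the image of $\tilde\omega$ in $X_A\otimes_AR=X\otimes_ER$.
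\end{proof}

\begin{prop}\label{prop:relation}
There are lifts $\tilde a,\tilde b\in A$ of $a,b$ such that $\tilde a(U-1)+\tilde bs=0$.
\end{prop}

\begin{proof}
Put $J=(s,U-1)$ and $R=A/\fm J$. The ring $R$ is Artinian, and we must show that $a(U-1)+bs=0$ in $R$. Consider the character
$$\eta=\exp\big(s\ell+\log(U)\ord\big)\in C(G_K,E)_A .$$
Over $R$ it becomes $1+s\ell+(U-1)\ord$. So it suffices to check the hypotheses of Proposition \ref{prop:local} for $V=\rho|_{G_K}\otimes_AR$ and $u=U-1$.

For almost all $\lambda$, the character $\eta_\lambda$ is the one in (P5) with $\alpha=U_\lambda$. Its Frobenius $\tau(\pi)^{-m}U_\lambda$ is an eigenvalue of $U^\cl$ on $\Pi_{\lambda,\fp}^\Iw$, by \eqref{eq:U}. Fix an integer $r>\max_\sigma k_\sigma$. Theorem \ref{thm:galois} gives the following.
\begin{itemize}
\item The operator $\varphi_q$ has a nonzero fixed vector in $D_\cris(\rho_\lambda\eta_\lambda^{-1})$, hence so does $\varphi$. The jumps of $\rho_\lambda\eta_\lambda^{-1}$ at $\tau$ are $1-k_\tau/2$ and $k_\tau/2+2m$, and at $\sigma\ne\tau$ they are those of $V_f$. All of them exceed $-r$.
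\item The representation $\rho_\lambda\eta_\lambda$ is de Rham. Its jumps at $\tau$ are $1-k_\tau/2-2m$ and $k_\tau/2$, and at $\sigma\neq\tau$ they are those of $V_f$.
\end{itemize}
So the dimension inequality of Lemma \ref{lem:periods} holds in each of the following cases.
$$\begin{array}{lll}
\varrho&\BB&H^0(G_K,\BB\otimes_EV_f)\\[2pt]\hline\\[-8pt]
\rho\eta^{-1}\qquad&(\RB_e\cap\Fil^{-r})\otimes E&Ey\\[2pt]
\rho\eta&(\Fil^{k_\tau/2}/\Fil^r)\otimes_{K,\tau}E&E(ax_\tau-by_\tau)\\[2pt]
\rho\eta&(\Fil^{-r}/\Fil^r)\otimes_{K,\sigma}E\quad(\sigma\ne\tau)\qquad&Ex_\sigma\oplus Ey_\sigma
\end{array}$$
In each case $H^1$ is finite-dimensional by (P1) and (P4), because $V_f$ is Hodge--Tate. The lemma gives hypothesis (i) of Proposition \ref{prop:local}, and it gives (ii) and (iii) modulo $\Fil^r$. Finally, for $i\ge r$ the representation $\BC_p(i)\otimes V(\eta)$ is a successive extension of representations $\BC_p(i')$ with $i'>0$. Its $H^0$ and $H^1$ vanish, so invariants modulo $\Fil^r$ lift uniquely, step by step, to $\RB_\dR\otimes V(\eta)$. The same holds modulo $\fm$, so these lifts have the required reductions.
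\end{proof}

\section{Comparison of the $L$-invariants}\label{sec:compare}

The next lemma is a version of the computation in \cite{BDI} for families that need not be eigenvectors.

\begin{lem}\label{lem:tree}
Let $\tilde\mu,\nu\in M$ satisfy $(U-1)\tilde\mu=s\nu$. Put $\mu=\tilde\mu(0)$ and $c'=\cl(\nu(0))$. Then $[\kappa^\col_\mu]=-[\kappa^\sch_{c'}]$.
\end{lem}

\begin{proof}
By \eqref{eq:onto} both $\cl(\mu)$ and $c'$ are harmonic. For $z'\in\Gamma z$ and $P\in\CP_n$ define
$$\Phi_{z',P}(X,Y)=P(X,Y)\exp\big(2s\,\ell(X-z'Y)\big).$$
This function is homogeneous for $\delta_s^2$. An element $\gamma\in\Gamma$ carries the linear form $X-z'Y$ to a multiple of $X-(\gamma z')Y$, so
\begin{equation}\label{eq:equiv}
\gamma\Phi_{z',P}=\exp(s\alpha)\,\Phi_{\gamma z',\gamma P}\qquad\text{with }\alpha=\alpha(\gamma,z')\in E .
\end{equation}
If $e$ points away from the vertex below $z'$, then $\Phi_{z',P}$ lies in $\CA_s(e)$ and is analytic in $s$. Indeed, after a translation we may assume that this vertex is $v$ and that $Z_e\subset\pi\fo$, where $\ell(t-z')=\ell(z')+\ell(1-t/z')$ is a convergent power series.

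Let $\mathcal T$ be a finite subtree containing the vertex below $z'$. The discs of the edges leaving $\mathcal T$ partition $\RP^1(K)$. Define $\Lambda_{\mathcal T}(z')\in\Hom(\CP_n,\CW)$ by
$$\Lambda_{\mathcal T}(z')(P)=\frac{d}{ds}\Big|_{s=0}\ \sum_{e\text{ leaving }\mathcal T}\tilde\mu_e(\Phi_{z',P}),$$
the derivative being taken at each point of $\Xi$. It has three properties.
\begin{enumerate}
\item[(a)] $\gamma\Lambda_{\mathcal T}(z')=\Lambda_{\gamma\mathcal T}(\gamma z')$. The sum vanishes at $s=0$ because $\cl(\mu)$ is harmonic, so the factor $\exp(s\alpha)$ in \eqref{eq:equiv} does not affect its derivative.
\item[(b)] Adjoining to $\mathcal T$ an edge $e$ leaving it adds $c'(e)$ to $\Lambda_{\mathcal T}(z')$. Indeed, the sum changes by $((U-1)\tilde\mu)_e(\Phi_{z',P})=s\,\nu_e(\Phi_{z',P})$.
\item[(c)] If $\mathcal T$ contains $v$ and $\gamma v$, then $\Lambda_{\mathcal T}(\gamma z)-\Lambda_{\mathcal T}(z)=2\kappa^\col_\mu(\gamma)$. Indeed, $\Phi_{\gamma z,P}-\Phi_{z,P}=2sP\cdot\ell\big(\frac{t-\gamma z}{t-z}\big)+O(s^2)$, where $t=X/Y$.
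\end{enumerate}
Put $\Lambda=\Lambda_{\{v\}}(z)$, and let $\mathcal T$ be the geodesic from $v$ to $\gamma v$. Growing $\mathcal T$ from $v$ gives $\Lambda_{\mathcal T}(z)=\Lambda+\kappa^\sch_{c'}(\gamma)$. Growing it from $\gamma v$ gives $\Lambda_{\mathcal T}(\gamma z)=\gamma\Lambda-\kappa^\sch_{c'}(\gamma)$. By (c),
$$2\kappa^\col_\mu(\gamma)+2\kappa^\sch_{c'}(\gamma)=\gamma\Lambda-\Lambda,$$
which is a coboundary.
\end{proof}

\begin{thm}\label{thm:main-text}
The cocycle $c_f$ has a boundary distribution if and only if $a\neq0$. In that case \eqref{eq:def} has a solution, and every solution has $\CL=b/a$. Thus $\CL_{FM,\tau}(f)=\CL_{T,\tau}(f)$.
\end{thm}

\begin{proof}
Let $\tilde a,\tilde b$ be as in Proposition \ref{prop:relation}. If $a\ne0$, then $\tilde a$ is a unit, so $U=1$ on $M_0$. By \eqref{eq:onto}, $c_f$ has a boundary distribution.

Conversely, let $\mu$ be a boundary distribution of $c_f$. On the finite-dimensional space $\ker(U-1)\subset S_0$, the projector $\epsilon_0$ is given by a polynomial in the $T_\fl$ with value $1$ at $f$. The $T_\fl$ commute with $\cl$ and with the formation of both cocycles \eqref{eq:kappa}. So $\epsilon_0\mu$ is again a boundary distribution of $c_f$, and if $(\mu,\CL)$ solves \eqref{eq:def}, so does $(\epsilon_0\mu,\CL)$. We may therefore assume that $\mu\in M_0$.

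Lift $\mu$ to any $\tilde\mu\in M$. As $U\mu=\mu$, we have $(U-1)\tilde\mu=s\nu$ with $\nu\in M$. Apply the relation $\tilde a(U-1)+\tilde bs=0$ to $\tilde\mu$. Since $M$ is free over $\CO$, we may cancel $s$ and obtain
$$\tilde a\,\nu+\tilde b\,\tilde\mu=0 .$$
Set $s=0$ and apply $\cl$. The ideal $\fm$ kills $S_0^\cl[f]$, so with $c'=\cl(\nu(0))$ we get
$$a\,c'+b\,c_f=0 .$$
As $c_f\ne0$ and $(a,b)\neq(0,0)$, this forces $a\ne0$. Lemma \ref{lem:tree} now gives
$$[\kappa^\col_\mu]=-[\kappa^\sch_{c'}]=\frac ba\,[\kappa^\sch_{c_f}].$$
Since $[\kappa^\sch_{c_f}]\neq0$, no other scalar satisfies this equation.
\end{proof}

\begin{rem}\label{rem:finite}
If $a=0$, weak admissibility applied to the submodule of $D_\st(V_f)$ generated by $y$ gives $k_\tau-1\le\sum_{\sigma:K\to E}(k_\sigma-2)/2$. So both invariants are finite when this inequality fails, for example when $K=\BQ_p$ or the weight is parallel $2$. For the remaining weights, Theorem \ref{thm:main-text} shows that the existence of the distribution used in \cite{CMP,Xie} to define $\CL_{T,\tau}$ is equivalent to the non-criticality of $V_f$ at $\tau$.
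\end{rem}

\begin{thebibliography}{99}\small

\bibitem{BGW} D. Barrera Salazar, A. Graham, C. Williams, \emph{The non-abelian Leopoldt conjecture and equalities of $\CL$-invariants}. arXiv:2603.18961.

\bibitem{BC} J. Bella\"iche, G. Chenevier, \emph{Families of Galois representations and Selmer groups}. Ast\'erisque 324 (2009).

\bibitem{BDI} M. Bertolini, H. Darmon, A. Iovita, \emph{Families of automorphic forms on definite quaternion algebras and Teitelbaum's conjecture}. Ast\'erisque 331 (2010).

\bibitem{Bu} K. Buzzard, \emph{Eigenvarieties}. In: $L$-functions and Galois representations, LMS Lecture Note Ser. 320 (2007).

\bibitem{Car} H. Carayol, \emph{Sur les repr\'esentations $\ell$-adiques associ\'ees aux formes modulaires de Hilbert}. Ann. Sci. \'Ecole Norm. Sup. 19 (1986).

\bibitem{Ch} G. Chenevier, \emph{Familles $p$-adiques de formes automorphes pour $\mathrm{GL}_n$}. J. Reine Angew. Math. 570 (2004).

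\bibitem{CMP} M. Chida, C. P. Mok, J. Park, \emph{On Teitelbaum type $L$-invariants of Hilbert modular forms attached to definite quaternions}. J. Number Theory 147 (2015).

\bibitem{CI} R. Coleman, A. Iovita, \emph{Hidden structures on semistable curves}. Ast\'erisque 331 (2010).

\bibitem{Cz} P. Colmez, \emph{Invariants $\CL$ et d\'eriv\'ees de valeurs propres de Frobenius}. Ast\'erisque 331 (2010).

\bibitem{CF} P. Colmez, J.-M. Fontaine, \emph{Construction des repr\'esentations $p$-adiques semi-stables}. Invent. Math. 140 (2000).

\bibitem{Ding} Y. Ding, \emph{$\CL$-invariants, partially de Rham families, and local-global compatibility}. Ann. Inst. Fourier 67 (2017).

\bibitem{Fon} J.-M. Fontaine, \emph{Le corps des p\'eriodes $p$-adiques}. Ast\'erisque 223 (1994).

\bibitem{GP} L. Gehrmann, M. R. Pati, \emph{$L$-invariants for cohomological representations of $\PGL(2)$ over arbitrary number fields}. arXiv:2109.14949.

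\bibitem{GR} L. Gehrmann, G. Rosso, \emph{Big principal series, $p$-adic families and $\CL$-invariants}. Compos. Math. 158 (2022).

\bibitem{GS} R. Greenberg, G. Stevens, \emph{$p$-adic $L$-functions and $p$-adic periods of modular forms}. Invent. Math. 111 (1993).

\bibitem{IS} A. Iovita, M. Spie\ss, \emph{Derivatives of $p$-adic $L$-functions, Heegner cycles and monodromy modules attached to modular forms}. Invent. Math. 154 (2003).

\bibitem{Ki} M. Kisin, \emph{Overconvergent modular forms and the Fontaine--Mazur conjecture}. Invent. Math. 153 (2003).

\bibitem{Ma} B. Mazur, \emph{On monodromy invariants occurring in global arithmetic, and Fontaine's theory}. Contemp. Math. 165 (1994).

\bibitem{MTT} B. Mazur, J. Tate, J. Teitelbaum, \emph{On $p$-adic analogues of the conjectures of Birch and Swinnerton-Dyer}. Invent. Math. 84 (1986).

\bibitem{Sa} T. Saito, \emph{Hilbert modular forms and $p$-adic Hodge theory}. Compos. Math. 145 (2009).

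\bibitem{Se} J.-P. Serre, \emph{Endomorphismes compl\`etement continus des espaces de Banach $p$-adiques}. Publ. Math. IH\'ES 12 (1962).

\bibitem{Sh} S. Shah, \emph{Interpolating Hodge--Tate and de Rham periods}. arXiv:1305.2872.

\bibitem{Sk} C. Skinner, \emph{A note on the $p$-adic Galois representations attached to Hilbert modular forms}. Doc. Math. 14 (2009).

\bibitem{Sp} M. Spie\ss, \emph{On $\CL$-invariants associated to Hilbert modular forms}. Preprint.

\bibitem{Tate} J. Tate, \emph{$p$-divisible groups}. In: Proc. Conf. Local Fields (Driebergen, 1966), Springer (1967).

\bibitem{Tay} R. Taylor, \emph{On Galois representations associated to Hilbert modular forms}. I: Invent. Math. 98 (1989). II: in Elliptic curves, modular forms and Fermat's last theorem, Int. Press (1995).

\bibitem{Teit} J. Teitelbaum, \emph{Values of $p$-adic $L$-functions and a $p$-adic Poisson kernel}. Invent. Math. 101 (1990).

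\bibitem{Wi} A. Wiles, \emph{On ordinary $\lambda$-adic representations associated to modular forms}. Invent. Math. 94 (1988).

\bibitem{Xie} B. Xie, \emph{$L$-invariants of Hilbert modular forms}. arXiv:1703.04269.

\bibitem{Xie2} B. Xie, \emph{On noncritical Galois representations}. J. Inst. Math. Jussieu 22 (2023).

\bibitem{Zh} Y. Zhang, \emph{$\CL$-invariants and logarithm derivatives of eigenvalues of Frobenius}. Sci. China Math. 57 (2014).

\end{thebibliography}

\end{document}
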